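\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Apparent order and apparent non-equilibrium in the spin model of a stock market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Thouless-Anderson-Palmer (TAP) analysis of daily Dow-Jones data has been reported to show one unstable mode that is out of equilibrium. We prove that the analysis can produce this pattern from exact equilibrium correlations. We treat the Sherrington-Kirkpatrick model with ferromagnetic mean, at every disorder strength below the spin glass transition, up to and including the ferromagnetic critical window. Inverting the covariance recovers the whole coupling matrix with Frobenius error $O(N^{-1/2})$. The fitted Gibbs distribution converges to the true one in total variation in the disordered region, but not in the window. There the fit lowers the smallest eigenvalue of the stability matrix by an explicit amount, which can change its sign, and differs from the truth by a factor depending on that mode alone. We obtain a variance curve valid for all modes, including the unstable one, and a rank-one correction that makes the fit asymptotically exact.
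\end{abstract}

\maketitle

The stability matrix of a spin model fitted to the daily price changes of the 30 Dow-Jones stocks has one negative eigenvalue, $-0.018$. Maskawa, who found this, also saw that the fitted Gibbs distribution misses the fluctuation of that mode while it describes the other 29 \cite{maskawa}. He concluded that the portfolio had entered an ordered phase and had not equilibrated. Could a system in perfect equilibrium, on the disordered side of the boundary, leave the same trace?

The fit was made by mean-field inversion of the covariance \cite{inversion}, and pairwise models of markets have been studied further since \cite{bury}. Inferred models are known to cluster near critical points \cite{marsili} and to carry a small-sample bias there \cite{kloucek}. Mean-field inversion is also known to fail at low temperature \cite{lowT}. Rigorous work has concentrated on the direct problem for the Sherrington-Kirkpatrick (SK) model without ferromagnetic mean. El Alaoui and Gaitonde showed that the TAP matrix times the covariance is the identity up to a Frobenius error of order one \cite{eag}. Brennecke, Schertzer, Xu and Yau approximated the covariance by a sum over self-avoiding paths and proved convergence to the inverse TAP matrix in operator norm \cite{bsxy}. Du, Huang, Mohanty and Rajaraman obtained high-probability covariance bounds by a cavity expansion, and mention sharper unpublished estimates for that model \cite{dhmr}. With a ferromagnetic mean, Dey and Kang found the limit law of the free energy in the critical window, where a random quartic weight appears \cite{deykang}. These theorems do not determine the fitted model or the sign of its smallest eigenvalue.

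Here we determine both, and the answer to the question is yes. The inversion is extremely accurate, but its small error is of the same order as the width of the critical window and always points towards order. The effect is present with infinitely many observations.

We consider spins $S_i=\pm1$, $i=1,\dots,N$, with Gibbs measure $\mu(S)\propto\exp(S^TJS/2)$, where $J_{ii}=0$ and
\begin{equation}
J_{ij}=J_{ji}=\frac{\gamma}{N}+\frac{\beta g_{ij}}{\sqrt N}\qquad(i<j).
\end{equation}
The $g_{ij}$ are independent standard Gaussians, $0\le\beta<1$ is fixed, and $\gamma=\gamma_N\ge0$. There are two regimes: the \emph{disordered region} $\sqrt N(1-\gamma)\to\infty$, and the \emph{critical window} $\sqrt N(\gamma-1)\to t\in\mathbb R$. Brackets denote Gibbs averages and $C=\av{SS^T}$. Since $\av{S_i}=0$, the procedure of Ref.~\cite{maskawa} is
\begin{equation}
\hat J_{ij}=-(C^{-1})_{ij}\quad(i\ne j),\qquad \hat J_{ii}=0,\qquad
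\hat A=\diag\Big(1+\sum_k\hat J_{ik}^2\Big)-\hat J .
\end{equation}
We write $\hat\mu$ for the Gibbs measure of $\hat J$, and $A$ for the TAP stability matrix \cite{tap} built in the same way from the true $J$. The modes are $S_\lambda=\hat v_\lambda\cdot S$, where $\hat v_\lambda$ are orthonormal eigenvectors of $\hat A$ with eigenvalues $\hat A_\lambda$. The lowest is $\hat v$, and $s=N^{-1/4}\hat v\cdot S$ is the soft mode. Put
\begin{equation}
b=(1-\beta^2)(1+2\beta^2),\qquad c=b+2\beta^2,\qquad
\nu_a(ds)\propto e^{-as^2/2-bs^4/12}\,ds ,
\end{equation}
and let $V(a)$ be the variance of $\nu_a$. It decreases strictly from $\infty$ to $0$. The symbols $O_P$ and $o_P$ refer to probability over the couplings, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms, and $d$ is total variation distance.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $B=\diag(1+(JC)_{ii})-J$. In both regimes}
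\begin{equation}
\|C^{-1}-B\|_F=O_P(N^{-1/2}),\qquad\text{\emph{and hence}}\qquad \|\hat J-J\|_F=O_P(N^{-1/2}).
\label{rate}
\end{equation}
\emph{In the disordered region $d(\hat\mu,\mu)=o_P(1)$.}

\medskip\noindent\textbf{Theorem 2.} \emph{In the critical window let $a=\sqrt N A_{\min}$ and $\hat a=\sqrt N\hat A_{\min}$.}

\emph{(i) The variable $a$ is asymptotically Gaussian with mean $-(1-\beta^2)t$ and variance $2\beta^2(1-\beta^2)$. The law of $s$ under $\mu$ is within $o_P(1)$ of $\nu_a$ in bounded Lipschitz distance, and $\av{s^2}=V(a)+o_P(1)$.}

\emph{(ii) The inferred eigenvalue is}
\begin{equation}
\hat a=\frac1{V(a)}-cV(a)+o_P(1)=a-\delta(a)+o_P(1),
\label{bias}
\end{equation}
\emph{where $\delta(a):=a-1/V(a)+cV(a)$ satisfies $2\beta^2V(a)<\delta(a)<cV(a)$.}

\emph{(iii) Up to $o_P(1)$ in total variation, $\hat\mu$ is the measure proportional to $e^{\delta(a)s^2/2}\mu$. Under $\hat\mu$ the law of $s$ approaches $\nu_{\hat a}$, and $d(\hat\mu,\mu)=d(\nu_{\hat a},\nu_a)+o_P(1)$ does not tend to zero.}

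\medskip\noindent\textbf{Theorem 3.} \emph{In both regimes, uniformly over all $N$ modes,}
\begin{equation}
\av{S_\lambda^2}=\frac{2+o_P(1)}{\hat A_\lambda+\sqrt{\hat A_\lambda^2+4c/N}} .
\label{curve}
\end{equation}

\medskip\noindent\textbf{Theorem 4.} \emph{Evaluate $b$, $c$, $V$ and $\delta$ at $\hat\beta^2=\|\hat J\|_F^2/N$, and let $\tilde a$ solve $V(\tilde a)=\av{s^2}$. In both regimes the Gibbs measure of}
\begin{equation}
\tilde J=\hat J-N^{-1/2}\delta(\tilde a)\,\hat v\hat v^T ,
\label{corrected}
\end{equation}
\emph{which is computed from $C$ alone, is within $o_P(1)$ of $\mu$ in total variation. In the window $\tilde a=a+o_P(1)$.}
\medskip

The form of $B$ is the one predicted by adaptive TAP theory \cite{opper}. The quartic weight in Theorem 2(i) is that of Ref.~\cite{deykang}. We need its random coefficient identified with $A_{\min}$ sample by sample, and obtain this from the same calculation as the bias. The remaining assertions are, to our knowledge, new. They also hold with sufficiently many independent observations in place of $C$ \cite{samples}.

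We now give the proofs. Write $X=O_*(\epsilon_N)$ if $X/\epsilon_N$ is bounded in every $L^p$, uniformly in any site index. For vectors and tensors this refers to the Frobenius norm. The maximum of $N$ such variables is $O_P(N^\varepsilon\epsilon_N)$ for every $\varepsilon>0$. Constants $K$ and $\eta$ are positive and may change from line to line. We first bound the magnetization $x=N^{-3/4}\sum_iS_i$ and the overlap $r=N^{-1/2}S\cdot S'$ of two replicas.

\medskip\noindent\textbf{Lemma 1.} \emph{Uniformly for $\beta\le\beta_0<1$ and $0\le\gamma\le1+t_0/\sqrt N$, we have $\E\av{e^{\eta x^4}}+\E\av{e^{\eta r^2}}\le K$. In the window $1/\av{x^2}=O_P(1)$.}

\emph{Proof.} Let $\pi$ be the Gibbs measure at $\beta=0$. Stirling's formula gives $\pi(e^{\eta x^4})\le K$; it suffices to check the largest $\gamma$, since $|x|$ increases stochastically with $\gamma$. In the window it also gives $\pi(|x|\le z)\le Kz+o(1)$. Put
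\[
U(S)=\beta N^{-1/2}\sum_{i<j}g_{ij}S_iS_j-\beta^2(N-1)/4,\qquad L=\pi(e^U).
\]
Then $\mu=e^U\pi/L$, $\E e^U=1$ and $\E e^{U(S)+U(S')}=e^{\beta^2(r^2-1)/2}$.

Under $\pi\otimes\pi$, given $x$ and $x'$, the overlap has mean $xx'$ and is an affine function of a sum of signs drawn without replacement. Serfling's inequality \cite{serfling} bounds the conditional probability of $|r-xx'|\ge z$ by $2\exp[-z^2N^2/(2(N+1)^2)]$. Fix $\theta\in(\beta_0^2,1)$. For all $\ell>0$ and large $N$ it follows that
\begin{equation}
\E\,\pi\otimes\pi\big(e^{U(S)+U(S')+(\theta-\beta^2)r^2/2};\ x^4\le\ell,\ x'^4\le\ell\big)\le Ke^{K\ell}.
\label{second}
\end{equation}

We bound negative moments of $L$ by Talagrand's convexity argument \cite{talagrand}. Let $L_0$ be $L$ restricted to $x^4\le\ell_0$, with $\ell_0$ fixed so that $\E L_0\ge1/2$. By \eqref{second} and the Paley-Zygmund and Markov inequalities, there is a set $G$ of couplings, of probability at least $1/K$, on which $L_0\ge1/4$ and the restricted average of $r^2$ is at most $K$. The function $\log L_0$ is convex in $g$, and its squared gradient is at most $\beta^2/2$ times that average. Hence $\log L\ge-\log4-K\,\mathrm{dist}(g,G)$ everywhere. Gaussian concentration gives $\E L^{-p}\le K_p$ for all $p$.

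A Gibbs probability for $k$ replicas has the form $X/L^k\le1$, so its mean is at most $\E(X/L^k)^{1/2}\le K(\E X)^{1/2}$. With $k=1$ this gives $\E\mu(x^4>\ell)\le Ke^{-\eta\ell}$ and $\E\mu(|x|\le z)\le K(z+o(1))^{1/2}$. With $k=2$ we use \eqref{second} at $\ell=\eta'z$, for small $\eta'$, and get $\E\mu^{\otimes2}(r^2>z)\le Ke^{-\eta z}$. \hfill$\square$
\medskip

Since $\|\av{x^pS^{\otimes k}}\|_F^2=N^{k/2}\av{x^px'^pr^k}$, we have
\begin{equation}
\av{x^pS^{\otimes k}}=O_*(N^{k/4}).
\label{size}
\end{equation}

The cancellations beyond \eqref{size} come from the cavity method \cite{talagrand,dhmr}. Fix a site $i$, and let $\av{\cdot}_i$ be the Gibbs average of the other spins with $i$ removed. Lemma 1 applies to this system. Inside $\av{\cdot}_i$ the $i$-th coordinate of $S$ is set to zero, also in $x$. Let $y$ be row $i$ of $J$ and $h=y\cdot S$. For $f$ not depending on $S_i$,
\begin{equation}
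\av f=\frac{\av{f\cosh h}_i}{Z_i},\qquad \av{S_if}=\frac{\av{f\sinh h}_i}{Z_i},\qquad Z_i=\av{\cosh h}_i\ge1 .
\label{cavity}
\end{equation}
Put $\sigma^2=\beta^2(N-1)/N$. Let $F$ be a finite sum of polynomials times exponentials of linear forms on $\mathbb R^l$, with bounded coefficients. Its \emph{smoothing} is $\bar F(z)=\E F(z+\sigma\zeta)$, with $\zeta$ standard Gaussian. We say that $F$ has \emph{order} $n$ if $\bar F(z)=O(|z|^n)$ at the origin.

\medskip\noindent\textbf{Lemma 2.} \emph{If $F$ has order $n$, then, with $h^1,\dots,h^l$ the fields of $l$ replicas and $x,S$ taken in the first replica,}
\[
\av{F(h^1,\dots,h^l)\,x^pS^{\otimes k}}_i=O_*(N^{(k-n)/4}).
\]

\emph{Proof.} Fix the replicas and average over $y$, which is independent of $\av\cdot_i$. The fields are Gaussian with mean vector $m=(\gamma N^{-1/4}x^j)_j$ and covariance $\sigma^2I+\Gamma$. Here $\Gamma$ has zero diagonal and entries $\beta^2N^{-1/2}r_{jj'}$. Let $\epsilon=\max|m_j|+\max|\Gamma_{jj'}|^{1/2}$, which is bounded.

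For $0\le\tau\le1$ let $\psi(\tau)$ be the mean of $F$ under the Gaussian law with mean $\tau m$ and covariance $\sigma^2I+\tau^2\Gamma$. Differentiation in $\tau$ applies $m\cdot\nabla+\tau\sum\Gamma_{jj'}\partial_j\partial_{j'}$ to $F$. By induction, each term of $\psi^{(n')}$ is a power $\tau^j$, times a coefficient $O(\epsilon^{n'+j})$, times the mean of a derivative of $F$ of order $n'+j$. Thus $\psi^{(n')}(0)=0$ for $n'<n$, and $|\psi^{(n)}|\le K\epsilon^n$. So $|\E_yF|\le K\epsilon^n$.

The $2j$-th power of the norm in the lemma is an average over $2jl$ replicas. The integrand is the product of $2j$ copies of $F$, which has order $2jn$, of powers of the magnetizations, and of $j$ factors $(\sqrt N r)^k$. By Lemma 1 all moments of $N^{1/4}\epsilon$, $x$ and $r$ are bounded. The expectation is therefore $O(N^{j(k-n)/2})$. \hfill$\square$
\medskip

Smoothing sends $\sinh z$, $\cosh z$, $z\cosh z$ and $z\sinh z$ to $e^{\sigma^2/2}$ times $\sinh z$, $\cosh z$, $z\cosh z+\sigma^2\sinh z$ and $z\sinh z+\sigma^2\cosh z$. In particular $Z_i=e^{\sigma^2/2}+O_*(N^{-1/2})$. The functions
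\[
\phi_3=(1+\sigma^2)\sinh h-h\cosh h,\qquad \phi_2=\sigma^2\cosh h-h\sinh h
\]
have smoothings $e^{\sigma^2/2}(\sinh z-z\cosh z)$ and $-e^{\sigma^2/2}z\sinh z$, so their orders are 3 and 2. Let $A_0=(1+\sigma^2)I-J$. For $f=f_0+S_if_1$, with $f_0$ and $f_1$ independent of $S_i$, Eq.~\eqref{cavity} gives
\begin{equation}
\av{(A_0S)_if}=\av{f_1}+Z_i^{-1}\av{\phi_3f_0+\phi_2f_1}_i .
\label{parts}
\end{equation}
Define
\[
Y=A_0C-I,\qquad D=B-A_0=-\diag(Y_{ii}),\qquad \rho=BC-I=Y+DC,
\]
and let $\kappa$ be the tensor of fourth cumulants of $S$. The first bound below is, at $\gamma=0$, that of Ref.~\cite{eag}.

\medskip\noindent\textbf{Lemma 3.} \emph{Each row of $Y$ and of $\rho$ is $O_*(N^{-1/2})$. Moreover $A_0\kappa=O_*(N^{1/2})$, with $A_0$ acting on the first index, and $\rho A_0=O_*(N^{-1/2})$.}

\emph{Proof.} Let $e_i$ be the $i$-th basis vector, and write $S=S^\circ+S_ie_i$. In \eqref{parts} take $f=S$, so that $f_0=S^\circ$ and $f_1=e_i$. Lemma 2 gives the bound on the rows of $Y$.

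Next take $f=S^{\otimes3}$. Then $f_0$ has at most three factors $S^\circ$ and $f_1$ at most two, so the last term of \eqref{parts} is $O_*(1)$. Row $i$ of $C$ is $O_*(1)$ by \eqref{cavity} and Lemma 2, since $\sinh$ has order 1. Hence $\av{f_1}$ is, up to $O_*(1)$, the sum of the three placements of $e_i\otimes C$. Applying $A_0$ to the three Gaussian pairings gives the same sum with $e_i+Y_{i\cdot}$ in place of $e_i$. As $C=O_*(N^{1/2})$, each slice $(A_0\kappa)_{i\cdots}$ is $O_*(1)$.

We turn to $\rho$. Its diagonal vanishes. For $j\ne i$ we have $\rho_{ij}=(1+\av{S_ih})\av{S_iS_j}-\av{hS_j}$, and so
\[
\rho_{i\cdot}=Z_i^{-2}\av{S^1\Psi(h^1,h^2)}_i,\qquad
\Psi(z_1,z_2)=\sinh z_1(\cosh z_2+z_2\sinh z_2)-z_1\cosh z_1\cosh z_2 .
\]
The smoothing rules give $\bar\Psi=e^{\sigma^2}\Psi$. Also $\Psi=\Psi_3+O(|z|^5)$, where $\Psi_3=z_1z_2^2-z_1^3/3$. Thus $\Psi$ has order 3, which bounds the rows of $\rho$. The polynomial $\Psi_3$ is harmonic and equals its own smoothing, so $\Psi-e^{\sigma^2}\Psi_3$ has order 5. With a superscript $(i)$ for cavity quantities, it follows that
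\begin{equation}
\rho_{i\cdot}=-\frac{e^{\sigma^2}}{3Z_i^2}\,\kappa^{(i)}(\cdot,y,y,y)+O_*(N^{-1}).
\label{row}
\end{equation}

Put $\xi_i=\sqrt Ny$, and use the Wick polynomials $T[\xi]$ of note~\cite{wick}. Since $S_k^2=1$, we have $\sum_k\kappa_{jkkl}=-2(C^2)_{jl}$. Therefore
\[
\kappa^{(i)}(\cdot,y,y,y)=N^{-3/2}\big(\kappa^{(i)}[\xi_i]-6\beta^2(C^{(i)})^2\xi_i\big).
\]
The minor of $A_0$ without site $i$ differs from the cavity system's own $A_0$ by $\beta^2I/N$, while $\kappa^{(i)}$ and $(C^{(i)})^2$ are $O_*(N)$ by \eqref{size}. We apply the bounds already proved to the cavity system, together with $A_0C^2=(I+Y)C$. They show that the minor maps both tensors to $O_*(N^{1/2})$. These tensors are independent of $\xi_i$, and $\|A_0\|=O_*(1)$. By \eqref{row} and note~\cite{wick}, the components $j\ne i$ of $A_0\rho_{i\cdot}$ form a vector of size $O_*(N^{-1})$.

The $i$-th component is $-Z_i^{-2}\av{h^1\Psi(h^1,h^2)}_i$. The smoothing of $z_1\Psi$ is $e^{\sigma^2}(z_1\Psi+\sigma^2\partial_1\Psi)$, whose only part of degree below 4 is a multiple of $z_2^2-z_1^2$. Symmetrizing in the two replicas removes that part, so this component is $O_*(N^{-1})$ too. Summing the squares over $i$ finishes the proof. \hfill$\square$

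\medskip\noindent\textbf{Lemma 4.} $\|C^{-1}\|=O_P(1)$.

\emph{Proof.} Let $M=J+(\|J\|+1)I$. Given $S$, draw a Gaussian vector $\varphi$ with mean $MS$ and covariance $M$. Given $\varphi$, the spins are independent with variances $\cosh^{-2}\varphi_i$. Hence $C\ge\diag(\E_\varphi\cosh^{-2}\varphi_i)$, where $\E_\varphi$ averages over $S$ and $\varphi$. By Markov's inequality it suffices to bound $\max_i\E_\varphi\varphi_i^2$, and thus $\max_i(JCJ)_{ii}$. Now $JCJ=(1+\sigma^2)CJ-J-YJ$ and $(CJ)_{ii}=\sigma^2-Y_{ii}$. Both $\|Y\|$ and $\|J\|$ are $O_P(1)$. \hfill$\square$
\medskip

We next separate the soft direction. Passing to subsequences, we may assume that $\gamma$ converges. Let $u=(1,\dots,1)/\sqrt N$ and $\alpha=\sqrt{1-\beta^2}$. The spectrum of $A_0$ is described by standard random matrix results, stated in note~\cite{spike}.

If $\lim\gamma<1$, then $A_0$ is positive with $\|A_0^{-1}\|=O_P(1)$, and we set $v=0$. If $\gamma\to1$, then $A_0$ has a lowest eigenvalue $\omega=o_P(1)$ with unit eigenvector $v$, and its other eigenvalues exceed $(1-\beta)^2-o_P(1)$. In that case $u\cdot v=\alpha+o_P(1)$ and $\|v\|_4=O_P(N^{-1/4})$, so that
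\begin{equation}
v^TMv=O_P(N^{-1/2})\|M\|_F\qquad\text{for diagonal }M.
\label{deloc}
\end{equation}
Further, $\sqrt N\omega\to\infty$ in probability in the disordered region, while in the window $\sqrt N\omega$ has the Gaussian limit stated in Theorem 2(i).

Let $P=I-vv^T$ and $\chi=v^TCv$. The inverse of $A_0$ on the range of $P$ is bounded, so Lemma 3 gives
\begin{equation}
\|PC\|=O_P(1),\qquad \|\rho P\|_F=O_P(N^{-1/2}),\qquad \|P\kappa\|_F=O_P(N^{1/2}).
\label{stiff}
\end{equation}
In particular $\|C-\chi vv^T\|=O_P(1)$, and $\chi=O_P(N^{1/2})$ by \eqref{size}.

\emph{Proof of Eq.~\eqref{rate}.} We have $B-C^{-1}=\rho C^{-1}$. By \eqref{stiff} and Lemma 4, $\|\rho PC^{-1}\|_F=O_P(N^{-1/2})$, which settles the case $v=0$. Otherwise it remains to bound $\|\rho v\|\,\|C^{-1}v\|$. From $Cv=\chi v+PCv$ we get
\begin{equation}
C^{-1}v=\chi^{-1}(v-C^{-1}PCv),\qquad \|C^{-1}v\|=O_P(\chi^{-1}),\qquad v^TC^{-1}v=\chi^{-1}+O_P(\chi^{-2}).
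\label{inverse}
\end{equation}
In the window $\sqrt N\av{x^2}=u^TCu=\chi(u\cdot v)^2+O_P(1)$. Lemma 1 then gives $\chi^{-1}=O_P(N^{-1/2})$, and $\|\rho v\|=O_P(1)$ by Lemma 3.

In the disordered region $\|\rho v\|=\|\rho A_0v\|/\omega=O_P(N^{-1/2}/\omega)=o_P(1)$. The identity $A_0C=I+\rho-DC$ gives
\[
(\omega+v^TDv)\chi=1+v^T\rho v-v^TDPCv=1+o_P(1).
\]
By \eqref{deloc}, $v^TDv=O_P(N^{-1/2})=o_P(\omega)$, so
\begin{equation}
\omega\chi=1+o_P(1).
\label{para}
\end{equation}
In both cases $\|\rho v\|/\chi=O_P(N^{-1/2})$. \hfill$\square$
\medskip

Put $\Delta=\hat J-J$. Then
\begin{equation}
A=A_0+D',\qquad \hat A=A-\Delta+D'',\qquad \hat A=C^{-1}+D'-D+D''',
\label{compare}
\end{equation}
where $D',D'',D'''$ are diagonal. The entries $D'_{ii}=\sum_kJ_{ik}^2-\sigma^2$ are $O_*(N^{-1/2})$. The entries $D''_{ii}=\sum_k(2J_{ik}\Delta_{ik}+\Delta_{ik}^2)$ and $D'''_{ii}=D''_{ii}+(B-C^{-1})_{ii}$ give $\|D''\|_F+\|D'''\|_F=O_P(N^{-1/2})$ by \eqref{rate}. Thus $A_0$, $A$, $\hat A$ and $C^{-1}$ agree to $O_P(N^{-1/2+\varepsilon})$ in operator norm. When $\gamma\to1$, perturbation theory for an isolated eigenvalue yields, with a suitable sign of $\hat v$,
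\begin{equation}
\|\hat v-v\|=O_P(N^{-1/2+\varepsilon}),\qquad A_{\min}=v^TAv+o_P(N^{-1/2}),\qquad \hat A_{\min}=v^T\hat Av+o_P(N^{-1/2}).
\label{perturb}
\end{equation}
Together with \eqref{stiff}, this shows that $s$, $N^{-1/4}v\cdot S$ and $x/\alpha$ differ by $o_P(1)$ in $L^2(\mu)$.

The next lemma says that an error of size \eqref{rate} is felt only through the soft mode.

\medskip\noindent\textbf{Lemma 5.} \emph{Let $\Theta$ be any symmetric matrix, possibly depending on $J$, with $\|\Theta\|_F=O_P(N^{-1/2})$, and let $\vartheta=\sqrt Nv^T\Theta v$. In total variation, the Gibbs measure of $J+\Theta$ is within $o_P(1)$ of the measure proportional to $e^{\vartheta s^2/2}\mu$. In the disordered region it is within $o_P(1)$ of $\mu$.}

\emph{Proof.} For any symmetric $M$, the Cauchy-Schwarz inequality for tensors gives $|\av{(S^TMS)^k}|\le(\sqrt N\|M\|_F)^k\av{r^{2k}}^{1/2}$. Summing the exponential series and using Cauchy-Schwarz again,
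\[
\av{e^{S^TMS}}\le\exp\big(N\|M\|_F^2/2\eta\big)\,\av{e^{\eta r^2}}^{1/2}.
\]
So all exponential moments of $S^T\Theta S$ and of $\vartheta s^2$, of either sign, are $O_P(1)$. By uniform integrability it suffices to show that $S^T\Theta S-\vartheta s^2$ is an $O_P(1)$ constant plus $o_P(1)$ in $L^1(\mu)$.

Split $S=(v\cdot S)v+PS$. The first diagonal block gives $\vartheta s^2+o_P(1)$. The cross term has $L^1(\mu)$ norm at most $2\chi^{1/2}\|PCP\|^{1/2}\|\Theta\|=O_P(N^{-1/4})$. With $\Theta'=P\Theta P$, the last block has mean $\mathrm{tr}(C\Theta')=O_P(1)$ and variance
\[
2\,\mathrm{tr}(\Theta'C\Theta'C)+\kappa(\Theta',\Theta')\le\big(2\|PCP\|^2+\|P\kappa\|_F\big)\|\Theta\|_F^2=O_P(N^{-1/2}).
\]
In the disordered region either $v=0$, or $\av{s^2}=o_P(1)$ by \eqref{para}. In both cases the factor $e^{\vartheta s^2/2}$ is negligible. \hfill$\square$
\medskip

Taking $\Theta=\Delta$ completes Theorem 1. To analyze the window we need a law of large numbers over the sites. Consider the tensors
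\[
T_{k,p}=N^{-k/4}\av{x^pS^{\otimes k}}\quad(k=1,2,3),\qquad I/\sqrt N .
\]
All are $O_*(1)$. Let $T^{(i)}$ be the same tensor computed with $\av\cdot_i$; for $I/\sqrt N$ we delete the $i$-th entry. Let $\xi=\gamma u+\beta g'$, with $g'$ a new standard Gaussian vector.

\medskip\noindent\textbf{Lemma 6.} \emph{For any fixed list $T_1,\dots,T_n$ of these tensors,}
\[
\frac1N\sum_i\prod_lT_l^{(i)}[\xi_i]=\E_\xi\prod_lT_l[\xi]+o_P(1).
\]

\emph{Proof.} First, $T-T^{(i)}=O_*(N^{-1/4})$. To see this, expand $T_{k,p}$ in $S_i$. A term containing $S_i$ loses a factor $S^\circ$ or gains a factor $N^{-3/4}$, so Lemma 2 with order 0 bounds it. For the remaining term $f$ we have $\av f-\av f_i=Z_i^{-1}\av{f(S^1)(\cosh h^1-\cosh h^2)}_i$, and this function has order 2. In the same way $T^{(i)}-T^{(ij)}=O_*(N^{-1/4})$, where $(ij)$ removes two sites.

Let $X_i$ be the $i$-th summand minus its average over row $i$ of $J$. Define $X_i^{(j)}$ likewise from the tensors $T_l^{(ij)}$. By note~\cite{wick} and H\"older's inequality, $X_i=O_*(1)$ and $X_i-X_i^{(j)}=O_*(N^{-1/4})$. The variable $X_i^{(j)}$ does not depend on row $j$, so $\E X_i^{(j)}X_j=0$. Hence $\E(N^{-1}\sum_iX_i)^2=O(N^{-1/4})$. Finally, the row average of the $i$-th summand is $\E_\xi\prod_lT_l^{(i)}[\xi]$, which differs from $\E_\xi\prod_lT_l[\xi]$ by $O_*(N^{-1/4})$. \hfill$\square$
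\medskip

\emph{Proof of Theorem 2.} Put $V=\chi/\sqrt N$; both $V$ and $1/V$ are $O_P(1)$. Let
\[
q=T_{1,1}=Cu/\sqrt N,\qquad Q=T_{2,0}=C/\sqrt N,\qquad w=N^{1/4}A_0\av{Sx^p}\quad(p\ge1).
\]
By \eqref{stiff},
\begin{equation}
\|q-V(u\cdot v)v\|+\|Q-Vvv^T\|=O_P(N^{-1/2}).
\label{rankone}
\end{equation}
The smoothing rules show that the functions
\[
\sinh h-e^{\sigma^2/2}h,\qquad \phi_2+e^{\sigma^2/2}(h^2-\sigma^2),\qquad \phi_3+\tfrac13e^{\sigma^2/2}(h^3-3\sigma^2h)
\]
have orders 3, 4 and 5. We insert them in \eqref{cavity} and \eqref{parts}. For $f=x^p$ we have, to leading order, $f_0=x^p$ and $f_1=pN^{-3/4}x^{p-1}$, with corrections smaller by $N^{-3/2}$. Lemma 2 then gives, with errors $O_*(N^{-1/2})$,
\begin{equation}
\begin{aligned}
\sqrt Nq_i&\simeq q^{(i)}[\xi_i], &\qquad \sqrt ND_{ii}&\simeq Q^{(i)}[\xi_i],\\
\sqrt ND'_{ii}&=(I/\sqrt N)^{(i)}[\xi_i], &\qquad \sqrt Nw_i&\simeq p\av{x^{p-1}}-\tfrac13T_{3,p}^{(i)}[\xi_i].
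\end{aligned}
\label{sites}
\end{equation}

We first compute the diagonal shifts. By \eqref{sites}, Lemma 6 and $\gamma\to1$,
\[
\sqrt Nq^TDq=(q\cdot u)^2Q(u,u)+\beta^2\|q\|^2Q(u,u)+4\beta^2(q\cdot u)Q(q,u)+2\beta^4Q(q,q)+o_P(1).
\]
By \eqref{rankone} the right side is $V^3\alpha^2(\alpha^4+5\alpha^2\beta^2+2\beta^4)+o_P(1)=cV^3\alpha^2+o_P(1)$. The left side is $V^2(u\cdot v)^2\sqrt Nv^TDv+o_P(1)$, because $\|D\|=o_P(1)$. The same calculation applies to $D'$ with $Q$ replaced by $I/\sqrt N$, whose operator norm tends to zero. Thus
\[
\sqrt Nv^TDv=cV+o_P(1),\qquad \sqrt Nv^TD'v=o_P(1).
\]
By \eqref{deloc}, $D''$ and $D'''$ contribute only $O_P(N^{-1})$ along $v$. Equations \eqref{inverse}, \eqref{compare} and \eqref{perturb} now give
\begin{equation}
a=\sqrt N\omega+o_P(1),\qquad \hat a=\frac1V-cV+o_P(1),\qquad \sqrt Nv^T\Delta v=a-\hat a+o_P(1).
\label{shift}
\end{equation}

To find the law of the soft mode we evaluate $q\cdot w$ in two ways. By \eqref{sites}, $w=O_*(1)$. Hence \eqref{rankone} and $A_0v=\omega v$ give $q\cdot w=Va\av{x^{p+1}}+o_P(1)$. On the other hand, \eqref{sites} and Lemma 6 give
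\[
q\cdot w=(q\cdot u)\Big(p\av{x^{p-1}}-\tfrac13T_{3,p}(u,u,u)\Big)-\beta^2T_{3,p}(q,u,u)+o_P(1).
\]
Here $q\cdot u=V\alpha^2+o_P(1)$ and $T_{3,p}(u,u,u)=\av{x^{p+3}}$. Also $T_{3,p}(q,u,u)=V\av{x^{p+3}}+o_P(1)$, since $N^{-1/4}q\cdot S-Vx=o_P(1)$ in $L^2(\mu)$. The moments $m_k=\av{(x/\alpha)^k}$ therefore satisfy
\begin{equation}
p\,m_{p-1}=a\,m_{p+1}+\tfrac b3\,m_{p+3}+o_P(1).
\label{stein}
\end{equation}
This is the Stein equation of $\nu_a$; compare Ref.~\cite{stein} for $\beta=0$.

Choose events of probability as close to one as we like on which $|a|$ and $\av{e^{\eta x^4}}$ are bounded and each error in \eqref{stein} tends to zero. Take any sequence of samples from these events along which $a\to a'$ and the law of $x/\alpha$ tends to some $\nu$. The moments converge, and $\nu$ is symmetric. So $\int[f'(z)-(a'z+bz^3/3)f(z)]\,\nu(dz)=0$ for all polynomials $f$. The tail bound extends this to $f=e^{ikz}$. Hence $\nu'+(a'z+bz^3/3)\nu=0$ as distributions, and $\nu=\nu_{a'}$. By compactness this proves (i) and $V=V(a)+o_P(1)$. Equation \eqref{shift} becomes \eqref{bias}.

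The moments of $\nu_a$ satisfy \eqref{stein} exactly. The case $p=1$ gives $\delta(a)=cm_2-bm_4/(3m_2)<cm_2$. The cases $p=1$ and $p=3$ together give
\[
3m_2^2-m_4=\tfrac b3(m_2m_6-m_4^2)>0 ,
\]
so $\delta(a)>(c-b)m_2=2\beta^2m_2$. This proves (ii).

Lemma 5 with $\Theta=\Delta$ and \eqref{shift} give the first claim of (iii). The others follow from (i) and the uniform integrability of $e^{\delta(a)s^2/2}$. The distance $d(\nu_{\hat a},\nu_a)$ stays away from zero in probability because $a$ is tight and $\delta$ is continuous and positive. \hfill$\square$
\medskip

\emph{Proof of Theorem 3.} Consider all modes if $v=0$, and all but the lowest otherwise. Their eigenvalues are bounded away from zero, and $(\hat A_\lambda-\omega)v\cdot\hat v_\lambda=v^T(\hat A-A_0)\hat v_\lambda$ when $v\neq0$. So $v\cdot\hat v_\lambda=O_P(N^{-1/2+\varepsilon})$ and $\|C\hat v_\lambda\|=O_P(N^\varepsilon)$, uniformly in $\lambda$. Then
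\[
\hat A_\lambda\av{S_\lambda^2}-1=\hat v_\lambda^T(\hat A-C^{-1})C\hat v_\lambda=O_P(N^{-1/2+2\varepsilon}),
\]
which gives \eqref{curve} for these modes.

When $\gamma\to1$ the lowest mode has variance $\chi(1+o_P(1))$. In the disordered region $\hat A_{\min}=\omega+O_P(N^{-1/2})$ by \eqref{deloc}, \eqref{compare} and \eqref{perturb}, and \eqref{curve} follows from \eqref{para}. In the window it follows by solving the second equation of \eqref{shift} for $V$. \hfill$\square$
\medskip

\emph{Proof of Theorem 4.} By \eqref{rate}, $\hat\beta^2=\beta^2+o_P(1)$, so $\tilde J$ is defined with probability tending to one. In the window, Theorem 2(i) and continuity give $\tilde a=a+o_P(1)$ and $\delta(\tilde a)=\delta(a)+o_P(1)$. Thus $\Theta=\tilde J-J$ has $\|\Theta\|_F=O_P(N^{-1/2})$, and $\sqrt Nv^T\Theta v=o_P(1)$ by \eqref{shift}. In the disordered region $0<\delta(\tilde a)<c\av{s^2}=o_P(1)$, so again $\|\Theta\|_F=O_P(N^{-1/2})$. Lemma 5 applies in both cases. \hfill$\square$
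\medskip

We can now return to the Dow-Jones eigenvalue. Define $a_*$ by $V(a_*)=c^{-1/2}$. Since $\delta(0)>0$, we have $a_*>0$. For $0<a<a_*$ the true matrix $A$ is positive definite and $\nu_a$ has one peak. Yet in the limit $\hat A$ has exactly one negative eigenvalue, and the fitted model predicts two peaks for that mode. All other modes have variance $1/\hat A_\lambda$. For $\beta>0$ this event has positive limiting probability at every $t$. So an equilibrium system on the disordered side does leave the reported trace. Equation \eqref{shift} also shows that the rate in Theorem 1 cannot be improved in the window.

Reference~\cite{maskawa} gives mean $0.036$ and standard deviation $0.041$ for the daily couplings. At $N=30$ these correspond to $\gamma\approx1.08$ and $\beta^2\approx0.05$. With $V(0)=(12/b)^{1/2}\,\Gamma(3/4)/\Gamma(1/4)$, Eq.~\eqref{bias} places the true boundary $a=0$ at $\hat A_{\min}\approx-0.08$. The reported value $-0.018$ lies between this point and zero, in the interval of apparent order. This comparison is only indicative, since $N$ is small, the empirical couplings are not Gaussian, and we have not reanalyzed the data. Our theorems do not cover $\beta\ge1$ or $\gamma-1\gg N^{-1/2}$, and they do not show that the market is in equilibrium. They show that a slightly negative eigenvalue and one misfitted mode are not by themselves evidence against it. A test near the boundary should compare the risk of the modes with \eqref{curve}, and their distribution with the corrected model \eqref{corrected}.

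\begin{thebibliography}{99}

\bibitem{maskawa} J. Maskawa, \emph{Ordered phase and non-equilibrium fluctuation in stock market}, arXiv:cond-mat/0110120.

\bibitem{inversion} H. J. Kappen and F. B. Rodr\'iguez, Neural Comput. \textbf{10}, 1137 (1998); T. Tanaka, Phys. Rev. E \textbf{58}, 2302 (1998). For perturbative corrections see V. Sessak and R. Monasson, arXiv:0811.3574.

\bibitem{bury} T. Bury, arXiv:1206.4420 and arXiv:1310.2446.

\bibitem{marsili} I. Mastromatteo and M. Marsili, arXiv:1102.1624.

\bibitem{kloucek} M. B. Kloucek, T. Machon, S. Kajimura, C. P. Royall, N. Masuda and F. Turci, arXiv:2301.05556.

\bibitem{lowT} H. C. Nguyen and J. Berg, arXiv:1204.5375; A. Decelle and F. Ricci-Tersenghi, arXiv:1501.03034.

\bibitem{eag} A. El Alaoui and J. Gaitonde, arXiv:2212.02445.

\bibitem{bsxy} C. Brennecke, A. Schertzer, C. Xu and H.-T. Yau, arXiv:2212.14476.

\bibitem{dhmr} H. Du, B. Huang, S. Mohanty and A. Rajaraman, arXiv:2610.17717.

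\bibitem{deykang} P. S. Dey and T. Kang, arXiv:2608.25362.

\bibitem{tap} D. J. Thouless, P. W. Anderson and R. G. Palmer, Phil. Mag. \textbf{35}, 593 (1977).

\bibitem{opper} M. Opper and O. Winther, Phys. Rev. E \textbf{64}, 056131 (2001); L. Bachschmid-Romano and M. Opper, arXiv:1705.05403.

\bibitem{samples} Let $C_n$ be the average of $SS^T$ over $n$ independent configurations. Given $J$, the mean of $\|C^{-1/2}C_nC^{-1/2}-I\|_F^2$ is at most $N^2\|C^{-1}\|^2/n$. If $n/N^3\to\infty$, Lemma 4 shows that $\|C_n^{-1}-C^{-1}\|_F=o_P(N^{-1/2})$ and that all variances change by a factor $1+o_P(1)$. Such errors do not affect the proofs.

\bibitem{serfling} R. J. Serfling, Ann. Statist. \textbf{2}, 39 (1974). A sum of $k$ draws without replacement from $N$ numbers in $[-1,1]$ exceeds its mean by $z$ with probability at most $\exp[-z^2N/(2k(N+1-k))]$.

\bibitem{talagrand} M. Talagrand, \emph{Spin Glasses: A Challenge for Mathematicians} (Springer, Berlin, 2003), Chap.~2.

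\bibitem{wick} Let $\xi=\gamma u+\beta g'$, with $u=(1,\dots,1)/\sqrt N$ and $g'$ standard Gaussian. For a symmetric tensor of order 1, 2 or 3, possibly vector valued, $T[\xi]$ denotes $T(\xi)$, $T(\xi,\xi)-\beta^2\,\mathrm{tr}\,T$ or $T(\xi,\xi,\xi)-3\beta^2\sum_jT(e_j,e_j,\xi)$. Its Hermite component of degree $j$ in $g'$ has kernel $\binom kj\gamma^{k-j}\beta^jT(u^{\otimes(k-j)},\cdot)$, where $k$ is the order. Gaussian hypercontractivity then gives $\|T[\xi]\|_{L^p}\le K_p\|T\|_F$ for $T$ independent of $g'$. Off coordinate $i$, the vector $\xi_i$ has the law of $\xi$.

\bibitem{spike} D. F\'eral and S. P\'ech\'e, arXiv:math/0605624; M. Capitaine, C. Donati-Martin and D. F\'eral, arXiv:0706.0136; F. Benaych-Georges and R. R. Nadakuditi, arXiv:0910.2120. Let $J'=\gamma uu^T+\beta W$, with $W$ a Gaussian orthogonal matrix of off-diagonal variance $1/N$. For fixed $\gamma$ its top eigenvalue tends to $2\beta$ if $\gamma\le\beta$ and to $\gamma+\beta^2/\gamma$ otherwise, and the second is at most $2\beta+o_P(1)$. At $\gamma=1$ the top eigenvector $v'$ has $(u\cdot v')^2\to1-\beta^2$, and $\sqrt N(\lambda_{\max}-1-\beta^2)$ tends to a centered Gaussian of variance $2\beta^2(1-\beta^2)$. To transfer these facts, write $J'=J+M$ with $M$ diagonal and independent of $J$, so that $\|M\|=O_P(N^{-1/2+\varepsilon})$. The part of $v'$ orthogonal to $u$ is uniformly oriented, so $\|v'\|_4=O_P(N^{-1/4})$. The same holds for $v$, as $\|v-v'\|=O_P(\|M\|)$. Independence then gives $v^TMv=O_P(N^{-1})$, so $M$ shifts the top eigenvalue by $o_P(N^{-1/2})$. First-order perturbation in $\gamma-1$ gives the mean $-(1-\beta^2)t$ of $\sqrt N\omega$. Monotonicity of $J'$ in $\gamma$ gives $\sqrt N\omega\to\infty$ in the disordered region.

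\bibitem{stein} S. Chatterjee and Q.-M. Shao, Ann. Appl. Probab. \textbf{21}, 464 (2011); P. Eichelsbacher and M. L\"owe, Electron. J. Probab. \textbf{15}, 962 (2010).

\end{thebibliography}

\end{document}
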